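# Sharp scales for the equidistribution of random eigenbases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han showed that random eigenbases of a compact homogeneous $n$-manifold equidistribute on balls of radius $m^{-\alpha}$, $\alpha<1/(2n)$, where $m$ is the multiplicity of the frequency $\lambda$. We reach the optimal general scale $(\log\lambda/m)^{1/(n-1)}$. For polynomially growing multiplicities we give a necessary and sufficient condition for equidistribution. It yields the threshold $(\log\lambda)^{1/(n-1)}/\lambda$ on the tori $\mathbb T^n$, $n\ge5$, and on all compact rank one symmetric spaces. It also yields the optimal universal scale $(\log\lambda/\lambda)^{1/2}$ for finite fundamental group. On spheres and tori we compute the exact extremes of the mass at the threshold.

## 1. Introduction

Let $M$ be a compact connected Riemannian manifold of dimension $n\ge2$. Assume that the identity component $G$ of its isometry group acts transitively. Let $\mu$ be the volume, normalized to have mass one. Let $0=\lambda_0<\lambda_1<\cdots$ be the distinct eigenvalues of $\sqrt\Delta$, with complex eigenspaces $E_k$ of dimension $m_k$. A *random eigenbasis* consists of Haar-distributed orthonormal bases $(u_{k,i})_{i\le m_k}$ of the spaces $E_k\subset L^2(\mu)$, chosen independently for different $k$.

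All radii lie in $(0,r_0]$, where $r_0=\min(1,\operatorname{inj}M/10)$. Put
$$Q_{x,r}(u)=\frac1{\mu(B(x,r))}\int_{B(x,r)}|u|^2\,d\mu,$$
$$Q_k^+(r)=\max_{i,x}Q_{x,r}(u_{k,i}),\qquad Q_k^-(r)=\min_{i,x}Q_{x,r}(u_{k,i}),\qquad D_k(r)=\max_\pm|Q_k^\pm(r)-1|.$$
The basis *equidistributes at scale $r_k$* if $D_k(r_k)\to0$.

### Previous results

Han's theorem [H] asserts almost sure equidistribution for $r_k=m_k^{-\alpha}$, $\alpha<1/(2n)$, under a growth condition on $m_k$. It gives $r=\lambda^{-\rho}$ with $\rho<\frac{n-1}{2n}$ on $\mathbb S^n$, and with $\rho<\frac{n-2}{2n}$ on $\mathbb T^n=\mathbb R^n/(2\pi\mathbb Z)^n$, $n\ge5$. Subsequent and related results include the following.

* Han and Tacy [HT] treated random waves in spectral windows, uniformly in the centre, down to about $\lambda^{-1/2}$.
* De Courcy-Ireland [C1] proved uniform equidistribution in probability for one Gaussian harmonic on $\mathbb S^2$ when $\lambda r/\log\lambda\to\infty$. In [C2] he treated general manifolds under the same condition (with $\log^2\lambda$ if $n=2$), using windows much wider than $\log\lambda$.
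* Muirhead and Wigman [MW] identified $(\log\lambda)^{1/(n-1)}/\lambda$, up to constants, as the optimal scale for the parallel problem on volumes of excursion sets at nonzero levels. They treat Gaussian spherical harmonics and growing windows, and they also discuss $L^2$ mass. We regard the order of magnitude of the threshold on round spheres as due to [C1] and [MW].
* On $\mathbb T^n$, Lester and Rudnick [LR] reached $\lambda^{-1/(n-1)+\varepsilon}$ along a density one subsequence of any eigenbasis. Results near the scale $1/\lambda$ are known on tori of dimensions two and three [GW, WY].

For full random eigenbases on general homogeneous manifolds, or on $\mathbb T^n$ with $n\ge5$, we know of no stated improvement of [H].

### New results

**Theorem 1.** There are $c,C>0$, depending only on $M$, such that for $k\ge1$, $0<\varepsilon\le1$ and $0<\rho\le r_0$,
$$\mathbb P\Big(\sup_{\rho\le r\le r_0}D_k(r)>\varepsilon\Big)\le Cm_k^{2n+3}\exp(-c\varepsilon^2m_k\rho^{n-1}).$$
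In particular, the basis almost surely equidistributes at scale $r_k$ if
$$m_kr_k^{n-1}/\log\lambda_k\to\infty. \tag{1.1}$$
If merely $m_k\to\infty$, then $D_k(m_k^{-\alpha})\to0$ in probability for $0<\alpha<1/(n-1)$.

The theorem in [H] is stated under the hypothesis $m_k\gtrsim\log\lambda_k$. However, the summation over $k$ in its §3.1 uses $m_k^{1-2\beta}\gtrsim\log\lambda_k$ for some $\beta>\alpha n$. This implies $m_kr_k^{2n}/\log\lambda_k\to\infty$, which is stronger than (1.1). For multiplicities too small for (1.1), Theorem 1 claims only convergence in probability.

The exact answer is governed by the quantity
$$\theta_k(r)=m_k^{-1}\max\{Q_{x,r}(u):u\in E_k,\ \|u\|_2=1\},$$
which does not depend on $x$. Say that **(P)** holds if $m_k\ge\lambda_k^\delta$ for some $\delta>0$ and all large $k$.

**Theorem 2.** If $\theta_k(r_k)\log\lambda_k\to0$, then almost surely $\sup_{r_k\le r\le r_0}D_k(r)\to0$. If (P) holds and $\theta_k(r_k)\log\lambda_k\not\to0$, then almost surely $\limsup_k Q_k^+(r_k)>1$.

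**Theorem 3.**

**(a)** Assume (P). Equidistribution at scale $r_k$ almost surely fails unless
$$\lambda_kr_k/(\log\lambda_k)^{1/(n-1)}\to\infty. \tag{1.2}$$

**(b)** On $\mathbb T^n$, $n\ge5$, and on every compact rank one symmetric space, (1.2) is necessary and sufficient for almost sure equidistribution.

**(c)** Let $H\subset G$ be the stabilizer of a point $o$. Suppose that all $H$-orbits on the unit sphere of $T_oM$ have dimension at least $d\ge1$. Then $\lambda_kr_k/(\log\lambda_k)^{1/d}\to\infty$ is sufficient. For each $d$ there is such a manifold on which equidistribution almost surely fails whenever this ratio is bounded.

**(d)** If $\pi_1(M)$ is finite, then $m_k\gtrsim\lambda_k$, and $\lambda_kr_k^2/\log\lambda_k\to\infty$ is sufficient. There are Berger metrics on $\mathbb S^3$, arbitrarily close to the round one, for which equidistribution almost surely fails whenever this ratio is bounded.

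Part (c) applies to every symmetric space of compact type. Parts (c) and (d) need no hypothesis on multiplicities. On spheres (1.1) is equivalent to (1.2), so (1.1) cannot be weakened.

Our last theorem describes the threshold itself. Define
$$\tau=\frac{n2^{n-2}\Gamma(n/2)^2}{\pi},\qquad w(y)=\tau\sqrt{1-y^2},\qquad d\varpi=\frac{2y^{n-2}}{(n-2)!}\,dy\quad(0\le y\le1),$$
$$\Lambda(s)=-\int_0^1\log(1-sw)\,d\varpi\quad(s<1/\tau),\qquad I(t)=\sup_{s<1/\tau}\big(st-\Lambda(s)\big).$$
The beta integral and the duplication formula give $\Lambda'(0)=\int w\,d\varpi=1$. As $s\to-\infty$ we have $\Lambda\to-\infty$ and $\Lambda'\to0$. Hence $I$ is finite and convex on $(0,\infty)$, vanishes only at $1$, and tends to infinity at both ends.

A *Gaussian wave* in $E_k$ is $f=m_k^{-1/2}\sum\zeta_ie_i$, where $(e_i)$ is an orthonormal basis and the $\zeta_i$ are independent standard complex Gaussians.

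**Theorem 4.** Let $M=\mathbb S^n$, $n\ge2$, or $M=\mathbb T^n$, $n\ge5$. Suppose that $(\lambda_kr_k)^{n-1}/\log\lambda_k\to\gamma\in(0,\infty)$. For $h>0$, let $t_-(h)<1<t_+(h)$ be the two solutions of $\gamma I(t)=h$.

1. Almost surely, $\limsup_kQ_k^+(r_k)=t_+(2n)$ and $\liminf_kQ_k^-(r_k)=t_-(2n)$.
2. In probability, $Q_k^\pm(r_k)$ tends to $t_\pm(2n-1)$ on $\mathbb S^n$, and to $t_\pm(2n-2)$ on $\mathbb T^n$.
3. For a Gaussian wave $f\in E_k$, the maximum and minimum of $Q_{x,r_k}(f)$ over $x$ tend in probability to $t_+(n)$ and $t_-(n)$.

The use of nets and Gaussian quadratic forms follows [H, C1, C2], and the use of Sogge's local bound follows [HT]. Theorem 4 is a law of Erdős–Rényi type [ER].

**Conventions.** We usually omit $k$, take it large, and write $L=\log\lambda$. Implicit constants depend only on $M$ and on fixed parameters. An event is *negligible* if its probability is $O(\lambda^{-A})$ for every $A$. Weyl's law $\sum_{\lambda_k\le T}m_k=cT^n+O(T^{n-1})$ [Hö] gives
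$$m_k\lesssim\lambda_k^{n-1},\qquad \sum_{k\ge1}m_k\lambda_k^{-s}<\infty\iff s>n. \tag{1.3}$$
So negligible events almost surely occur for only finitely many $k$.

## 2. Proofs of Theorems 1 and 2

Choose a real orthonormal basis $(e_i)$ of $E$, and put
$$\Phi=m^{-1/2}(e_1,\dots,e_m),\qquad K(x,y)=\Phi(x)\cdot\Phi(y).$$
We have $\Phi(gx)=\pi(g)\Phi(x)$ for an orthogonal representation $\pi$ of $G$. Hence the norms of $\Phi$ and of its covariant derivatives are constant on $M$. Integration and Bochner's formula give
$$|\Phi|=1,\qquad|\nabla\Phi|=\lambda,\qquad|\nabla^2\Phi|\lesssim\lambda^2. \tag{2.1}$$
In particular, a unit vector $u\in E$ satisfies $|u|\le\sqrt m$ and $|\nabla u|\le\lambda\sqrt m$.

Let $A_{x,r}$ be the average of the matrix $\Phi\Phi^T$ over $B(x,r)$. Then $Q_{x,r}(\sum c_ie_i)=m\langle A_{x,r}c,c\rangle$. The eigenvalues $p_1(r)\ge p_2(r)\ge\dots\ge0$ of $A_{x,r}$ do not depend on $x$. They sum to $1$, and $p_1(r)=\theta(r)\ge1/m$. The nonzero ones are also the nonzero eigenvalues of the integral operator with kernel $K$ on $B(x,r)$, equipped with normalized measure.

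Covering a ball of radius $r$ by $O((r/\rho)^n)$ balls of radius $\rho$ gives
$$\theta(r)\lesssim\theta(\rho)\qquad(\rho\le r). \tag{2.2}$$
Estimating the symmetric difference of two balls gives
$$|Q_{x,r}(u)-Q_{x',r'}(u)|\lesssim\frac sr\|u\|_\infty^2\qquad\text{if }\operatorname{dist}(x,x')+|r-r'|\le s\le r/4. \tag{2.3}$$

Sogge [S, (4.1)] proved that eigenfunctions on any compact manifold satisfy $\int_{B(x,r)}|u|^2\lesssim r\|u\|_2^2$ for $1/\lambda\le r\le r_0$. For $r<1/\lambda$ we can use $\theta\le1$ and (1.3) instead. Thus, for all $r$,
$$\theta(r)\lesssim\frac1{mr^{n-1}}. \tag{2.4}$$

For a Gaussian wave $f$, the mass $Q_{x,r}(f)=\langle A_{x,r}\zeta,\zeta\rangle$ has the law of $\sum p_jY_j$. Here and below the $Y_j$ are independent exponential variables of mean one. Likewise $\|f\|_2^2$ has the law of $m^{-1}\sum_{j\le m}Y_j$. Each $u_i$ has the law of $f/\|f\|_2$.

If $0\le q_j\le\theta$ and $\sum q_j=1$, then
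$$\mathbb P\Big(\Big|\sum q_jY_j-1\Big|>\varepsilon\Big)\le2e^{-\varepsilon^2/(4\theta)}\qquad(0<\varepsilon\le1). \tag{2.5}$$
Indeed, $-\log(1-z)-z\le z^2$ for $|z|\le\frac12$. So the centred sum has moment generating function at most $e^{s^2\theta}$ for $|s|\le1/(2\theta)$, and we take $s=\pm\varepsilon/(2\theta)$.

**Proof of Theorem 1.** Apply (2.5), with $\varepsilon/6$, to both $Q_{x,r}(f)$ and $\|f\|_2^2$. This gives
$$\mathbb P\big(|Q_{x,r}(u_i)-1|>\varepsilon/2\big)\le4e^{-\varepsilon^2/(144\,\theta(r))}.$$
Take a net in $M\times[\rho,r_0]$ of mesh $c\varepsilon\rho/m$. By (2.2), (2.3) and a union bound over the net and over $i$,
$$\mathbb P\Big(\sup_{\rho\le r\le r_0}D(r)>\varepsilon\Big)\lesssim m\Big(\frac m{\varepsilon\rho}\Big)^{n+1}e^{-c\varepsilon^2/\theta(\rho)}. \tag{2.6}$$
The claimed bound is trivial if $\varepsilon^2m\rho^{n-1}<1$. Otherwise $\varepsilon\rho\ge1/m$, and the bound follows from (2.4) and (2.6). Under (1.1) the event with $\rho=r_k$ is negligible for each fixed $\varepsilon$. The last assertion is immediate from the bound. ∎

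For lower bounds we use the standard Gram–Schmidt coupling (compare [J]), together with a sup-norm bound as in [BL].

**Lemma 5.** Assume (P) and fix $0<\eta<1$. The basis $(u_i)$ can be coupled with independent Gaussian waves $(f_i)$ so that, outside a negligible event, all $i\le m^{1-\eta}$ satisfy $\|f_i\|_\infty\le2L$ and
$$\sup_{x,r}|Q_{x,r}(u_i)-Q_{x,r}(f_i)|\lesssim m^{-\eta/2}L^2=o(1).$$

*Proof.* A uniformly distributed unit vector $v\in E$ satisfies
$$\mathbb P(|v(x)|>t)=(1-t^2/m)_+^{m-1}\le e^{-t^2/2}.$$
A net of mesh $(\lambda\sqrt m)^{-1}$ then shows that $\|v\|_\infty\le L$ outside a negligible event.

Let $(u_i)$ be the Gram–Schmidt orthonormalization of $f_1,\dots,f_m$. It is Haar distributed. Let $h_i$ be the projection of $f_i$ onto the span of its predecessors. Then $m\|h_i\|_2^2$ has the law of $Y_1+\dots+Y_{i-1}$. By (2.5), outside a negligible event,
$$\|h_i\|_2^2\le2m^{-\eta},\qquad\big|\|f_i\|_2^2-1\big|\le m^{-\eta/2}\qquad(i\le m^{1-\eta}).$$
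Since $u_i=(f_i-h_i)/\|f_i-h_i\|_2$, it follows that $\|f_i-u_i\|_2\lesssim m^{-\eta/2}$.

The law of $f_i-u_i$ is unitarily invariant, so its direction is uniform. Hence $\|f_i-u_i\|_\infty\lesssim m^{-\eta/2}L$ and $\|u_i\|_\infty\le L$ outside a negligible event. Both claims follow. ∎

**Proof of Theorem 2.** By (2.1), $K(x,y)\ge\frac12$ when $\operatorname{dist}(x,y)\le1/\lambda$. Testing with the unit vector $\sqrt m\,K(x,\cdot)$ gives $\theta(r)\ge\frac14$ for $r\le1/\lambda$. So if $\theta(r_k)L\to0$, then $r_k>1/\lambda_k$ eventually. The event in (2.6) with $\rho=r_k$ is then negligible, which proves the first assertion.

Now assume (P), and suppose that $\theta=\theta(r_k)$ satisfies $\theta L\ge c_0>0$ along a subsequence. Fix $x$. In law, $Q_{x,r_k}(f)=\theta Y_1+X'$, where $X'$ is independent of $Y_1$ and has mean $1-\theta$ and variance at most $\theta$. By Chebyshev's inequality, with probability at least $\frac34\lambda^{-\delta/4}$ we have both
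$$Y_1\ge\delta L/4\qquad\text{and}\qquad X'\ge1-3\sqrt\theta.$$
Since $\sqrt\theta L\to\infty$, these imply $Q_{x,r_k}(f)\ge1+\delta c_0/8$ for large $k$.

Among $\lfloor m^{1/2}\rfloor\gtrsim\lambda^{\delta/2}$ independent waves, the event that none satisfies this inequality is negligible. By Lemma 5, almost surely $Q_k^+(r_k)\ge1+\delta c_0/16$ for all large $k$ in the subsequence. ∎

## 3. Finite fundamental group

**Proposition 6.** If $\pi_1(M)$ is finite, then $\theta(r)\lesssim1/(\lambda r^2)$.

*Proof.* Let $G'$ be the commutator subgroup of $G$. It is compact, connected and semisimple. The orbit space $M/G'$ is a torus, and $M\to M/G'$ is a fibre bundle with connected fibres. So $\pi_1(M)$ surjects onto the fundamental group of this torus, which must therefore be a point. Thus $G'$ acts transitively.

The Lie algebra of $G'$ is spanned by its finitely many root subalgebras $\mathfrak{su}(2)$. Let $\varphi_\alpha:SU(2)\to G'$ be the corresponding homomorphisms. Let $C_\alpha=-\sum_{i=1}^3d\pi(X_{\alpha,i})^2$ be the Casimir operator of $\pi\circ\varphi_\alpha$ on $\mathbb C^m$. We normalize it to equal $l(l+2)$ on an irreducible subspace of dimension $l+1$. Put $\mathcal C=\sum_\alpha C_\alpha$.

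The Killing fields $X_{\alpha,i}$ span every tangent space of $M$. So for $u=\sum c_ie_i$,
$$\langle\mathcal Cc,c\rangle=\sum_{\alpha,i}\|X_{\alpha,i}u\|_2^2\asymp\|\nabla u\|_2^2=\lambda^2|c|^2.$$
Hence only values $l\lesssim\lambda$ occur. Moreover, the vector $z=\mathcal C^{-1}\Phi(o)$ satisfies
$$|z|\lesssim\lambda^{-2},\qquad\Phi(o)=\sum_\alpha C_\alpha z.$$

Fix $\alpha$, a small $r$, and a unit vector $v\in\mathbb C^m$. Split $\mathbb C^m$ into orthogonal irreducible subspaces for $\pi\circ\varphi_\alpha$, of dimensions $l_j+1$. Let $z_j,v_j$ be the components of $z,v$. The function $h\mapsto\langle\pi(\varphi_\alpha(h))z_j,v_j\rangle$ is a spherical harmonic of degree $l_j$ on $SU(2)=\mathbb S^3$. By Schur orthogonality, its $L^2$ norm is $(l_j+1)^{-1/2}|z_j||v_j|$.

Let $b_r$ be the $r$-ball about the identity in $SU(2)$, with normalized measure. Apply (2.4) on $\mathbb S^3$ to each term, and then use the triangle and Cauchy–Schwarz inequalities:
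$$\big\|\langle\pi(\varphi_\alpha(\cdot))C_\alpha z,v\rangle\big\|_{L^2(b_r)}\lesssim\frac1r\sum_j\frac{l_j(l_j+2)}{\sqrt{l_j+1}}|z_j||v_j|\lesssim\frac{\lambda^{3/2}|z|}r\lesssim\frac1{r\sqrt\lambda}. \tag{3.1}$$

Let $U_r$ be the $r$-ball about the identity in $G'$ for a bi-invariant metric. For $h\in b_r$ we have $U_r\subset U_{Cr}\varphi_\alpha(h)$. So $F(g)=|\langle\pi(g)C_\alpha z,v\rangle|^2$ satisfies
$$\int_{U_r}F(g)\,dg\le\int_{U_{Cr}}F(g\varphi_\alpha(h))\,dg.$$
Average over $h\in b_r$ and use (3.1) with $\pi(g)^{-1}v$ in place of $v$. This shows that the average of $F$ over $U_r$ is $O(1/(\lambda r^2))$. Summing over $\alpha$, the same holds for $|\langle\Phi(go),v\rangle|^2$.

The map $g\mapsto go$ is a submersion. It therefore sends normalized measure on $U_r$ to a measure that dominates a constant multiple of normalized measure on $B(o,cr)$. Thus $\theta(cr)\lesssim1/(\lambda r^2)$ for small $r$, and (2.2) completes the proof. ∎

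**Proof of Theorem 3(d).** Since $\theta(r_0)\ge1/m$, Proposition 6 gives $m\gtrsim\lambda$. Sufficiency follows from Theorem 2.

For the example, let $X$ generate the circle action $z\mapsto e^{it}z$ on $\mathbb S^3\subset\mathbb C^2$. Rescale the round metric along $X$ so that the Laplacian becomes $\Delta_{\rm round}-(b-1)X^2$, with $b>0$ irrational. The group $U(2)$ still acts transitively by isometries. Harmonic polynomials of bidegree $(p,q)$ have eigenvalue
$$(p+q)(p+q+2)+(b-1)(p-q)^2.$$
By irrationality, the bidegrees $(l,0)$ and $(0,l)$ together form a whole eigenspace, with $m=2(l+1)$ and $\lambda\asymp l$.

The unit vector $u=\sqrt{l+1}\,z_1^l$ has $|u|^2\gtrsim l$ on the tube $|z_2|^2\le1/(2l)$. For $r\ge l^{-1/2}$ this tube fills a fraction $\gtrsim1/(lr^2)$ of $B((1,0),r)$. So $\theta(r)\gtrsim1/(\lambda r^2)$ in this range. If $\lambda_kr_k^2=O(L)$, then (2.2) gives $\theta(r_k)L\gtrsim1$ on these eigenspaces, and Theorem 2 applies. ∎

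## 4. Euclidean models

Identify $T_oM$ with $\mathbb R^n$, and put $K_\lambda(a,b)=K(\exp_o(a/\lambda),\exp_o(b/\lambda))$. For a measure $\nu$ write $\hat\nu(a)=\int e^{ia\cdot\xi}d\nu(\xi)$. We call a sequence of probability measures $\nu=\nu_k$ on $\mathbb S^{n-1}$ a *model* if, uniformly in $k$,
$$K_\lambda(a,b)=\hat\nu(a-b)+O(\lambda^{-1/30})\qquad(|a|,|b|\le\lambda^{1/10}). \tag{4.1}$$

**Lemma 7.** There is a model invariant under the stabilizer $H$. In particular, on a compact rank one symmetric space, where $H$ is transitive on $\mathbb S^{n-1}$, the uniform probability measure $\sigma$ is a model.

*Proof.* For small $v\in\mathbb R^n$, choose $g_v\in G$ smoothly in $v$, with $g_0=\mathrm{id}$ and $g_vo=\exp_ov$. The smooth map
$$(v,v')\mapsto\exp_o^{-1}\big(g_v^{-1}\exp_o(v+v')\big)-v'$$
vanishes when $v=0$ and when $v'=0$. So it is $O(|v||v'|)$. The invariance of $K$ and (2.1) now give
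$$K_\lambda(a+h,a)=K_\lambda(h,0)+O(|h|\lambda^{-1/2})\qquad(|a|,|h|\le\lambda^{1/2}). \tag{4.2}$$

Let $F(a)=\Phi(\exp_o(a/\lambda))$. In normal coordinates $v$, the operators $-\Delta$ and $\sum\partial_i^2$ differ by $O(|v|^2)\partial^2+O(|v|)\partial$. By (2.1), for $|a|\le\lambda^{1/2}$,
$$|F|=1,\qquad|\partial F|\lesssim1,\qquad\Big|\sum\partial_i^2F+F\Big|\lesssim\lambda^{-1}.$$
Take a smooth real radial function $\chi$, supported in the unit ball, with $\int\chi^2=1$. Put
$$W(a)=\lambda^{-n/4}\chi(a/\sqrt\lambda)F(a),\qquad d\nu'=(2\pi)^{-n}|\hat W(\xi)|^2d\xi.$$
Then $\nu'$ is a probability measure. It is $H$-invariant, because $F(ga)=\pi(g)F(a)$ for $g\in H$. By Plancherel's theorem,
$$\int\big||\xi|-1\big|\,d\nu'\le\Big\|\Big(\sum\partial_i^2+1\Big)W\Big\|_2\lesssim\lambda^{-1/2}.$$
By (4.2), for $|h|\le\lambda^{1/2}$,
$$\widehat{\nu'}(h)=\int W(a+h)\cdot W(a)\,da=K_\lambda(h,0)+O(|h|\lambda^{-1/2}).$$
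Let $\nu$ be the image of $\nu'$ under $\xi\mapsto\xi/|\xi|$. The last two estimates give $\hat\nu(h)=K_\lambda(h,0)+O(|h|\lambda^{-1/2})$. A second use of (4.2) gives (4.1). ∎

Let $T^\nu_R$ be the operator with kernel $\hat\nu(a-b)$ on the ball $B_R\subset\mathbb R^n$, with normalized Lebesgue measure. Let $p_1^\nu(R)\ge p_2^\nu(R)\ge\cdots$ be its eigenvalues.

The volume density on $B(o,R/\lambda)$ in normal coordinates is $1+O(R^2/\lambda^2)$. So, for a model $\nu$, the operator with kernel $K$ on this ball is unitarily equivalent to $T_R^\nu+O(\lambda^{-1/30})$. Set $p_j=0$ for $j>m$. The min–max principle gives
$$\sup_j|p_j(R/\lambda)-p_j^\nu(R)|\lesssim\lambda^{-1/30}\qquad(1\le R\le\lambda^{1/10}). \tag{4.3}$$

**Lemma 8.** For $R\ge1$ we have $p_1^\nu(R)\asymp\kappa_\nu(R):=\sup_{|\xi|=1}\nu(B(\xi,1/R))$, with constants depending only on $n$.

*Proof.* For a unit vector $\phi$, put $\psi(\xi)=|B_R|^{-1}\int_{B_R}\phi(a)e^{-ia\cdot\xi}da$. Then
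$$\langle T_R^\nu\phi,\phi\rangle=\int|\psi|^2d\nu,\qquad\int_{\mathbb R^n}|\psi|^2d\xi\asymp R^{-n}.$$
The choice $\phi(a)=e^{ia\cdot\xi_0}$ gives $\psi\ge\cos1$ on $B(\xi_0,1/R)$. This proves the lower bound.

For the upper bound, choose a Schwartz function $\beta$ with $\hat\beta=1$ on $B_1$, and put $\beta_R=R^n\beta(R\,\cdot)$. Then $\psi=\psi*\beta_R$, so $|\psi|^2\lesssim|\psi|^2*|\beta_R|$. Therefore
$$\int|\psi|^2d\nu\lesssim\sup_{\xi'}\int|\beta(R(\xi-\xi'))|\,d\nu(\xi)\lesssim\kappa_\nu(R).\qquad∎$$

**Proof of Theorem 3(a).** The sphere is covered by $O(R^{n-1})$ balls of radius $1/R$, so $\kappa_\nu(R)\gtrsim R^{1-n}$. If (1.2) fails, there is a constant $A$ such that $\lambda r_k\le R:=AL^{1/(n-1)}$ along a subsequence. By (2.2), (4.3) and Lemma 8, we have $\theta(r_k)\gtrsim\theta(R/\lambda)\gtrsim1/L$ there. Apply Theorem 2. ∎

**Proof of Theorem 3(c).** Given a unit vector $\xi_0$, choose $X_1,\dots,X_d\in\operatorname{Lie}H$ such that the vectors $X_i\xi_0$ are independent. For $\xi$ near $\xi_0$, the maps $t\mapsto\exp(\sum t_iX_i)\xi$ are uniformly bi-Lipschitz on a fixed small cube. By compactness, every orbit contains $\gtrsim R^d$ points that are $3/R$-separated. The balls of radius $1/R$ about these points are disjoint, and they have equal mass under the invariant model $\nu$. Hence $\kappa_\nu(R)\lesssim R^{-d}$.

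By (4.3) and Lemma 8, and by (2.2) when $\lambda r>\lambda^{1/10}$,
$$\theta(r)\lesssim(\lambda r)^{-d}+\lambda^{-1/30}\qquad(1/\lambda\le r\le r_0). \tag{4.4}$$
Theorem 2 gives sufficiency.

For sharpness, take $\mathbb S^{d+1}\times\mathbb S^{d+1}$ with an irrational ratio of squared radii. It satisfies the orbit hypothesis, and it satisfies (P) by part (d). The harmonics of a given degree on the first factor form a whole eigenspace. For these eigenspaces the uniform measure on $\mathbb S^d\times\{0\}$ is a model, and it has $\kappa_\nu(R)\gtrsim R^{-d}$. Now argue as in (a). ∎

## 5. Tori

**Lemma 9.** On $\mathbb T^n$, $n\ge5$, the uniform measure $\sigma$ is a model. On these tori and on $\mathbb S^n$, $n\ge2$,
$$(\mu\otimes\mu)\{|K|>L^{-8}\}\le\lambda^{-n+o(1)}. \tag{5.1}$$

*Proof.* On $\mathbb S^n$ we have $|K(x,y)|\lesssim(\lambda\sin\operatorname{dist}(x,y))^{-(n-1)/2}$ by [Sz, (7.33.6)]. So $|K(x,y)|>L^{-8}$ forces $y$ to lie within $O(L^{16}/\lambda)$ of $\pm x$, and (5.1) follows.

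On the torus we use the circle method, in the spirit of [MSW]. Write $e(t)=e^{2\pi it}$ and $F(\alpha,t)=\sum_{|h|\le\lambda}e(\alpha h^2+th)$. Then $K(x,y)=S((x-y)/2\pi)/S(0)$, where
$$S(z)=\sum_{\xi\in\mathbb Z^n,\ |\xi|=\lambda}e(\xi\cdot z)=\int_{\mathbb R/\mathbb Z}\prod_{j=1}^nF(\alpha,z_j)\,e(-\alpha\lambda^2)\,d\alpha.$$
It is classical that $S(0)=m\asymp\lambda^{n-2}$ for $n\ge5$ [G].

Fix $0<\eta\le1/10$ and put $Z=\lambda^\eta$. Let $\mathfrak M$ be the union of the disjoint arcs $|\alpha-a/q|\le Z\lambda^{-2}$, where $1\le a\le q\le Z$ and $(a,q)=1$. Its measure is $O(Z^3\lambda^{-2})$. Let $S_{\mathfrak M}$ be its contribution to $S$.

*Minor arcs.* If $\alpha\notin\mathfrak M$, Dirichlet's theorem gives a reduced fraction with $Z<q\le\lambda^2/Z$ and $|\alpha-a/q|\le q^{-2}$. Weyl's inequality [V, Lemma 2.4] then gives, uniformly in $t$,
$$|F(\alpha,t)|\lesssim\lambda^{1+\epsilon}\big(q^{-1}+\lambda^{-1}+q\lambda^{-2}\big)^{1/2}\lesssim\lambda^{1+\epsilon}Z^{-1/2}.$$
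By orthogonality and the divisor bound,
$$\int|F(\alpha,t)|^4d\alpha\le\int|F(\alpha,0)|^4d\alpha\lesssim\lambda^{2+\epsilon}.$$
Use Hölder's inequality on four factors and Weyl's bound on the other $n-4\ge1$. For small $\epsilon$ we obtain, uniformly in $z$,
$$S(z)=S_{\mathfrak M}(z)+O(\lambda^{n-2}Z^{-1/3}). \tag{5.2}$$

*Proof of (5.1).* For each $\alpha$, the product $\prod_jF(\alpha,z_j)$ has norm $O(\lambda^{n/2})$ in $L^2([0,1]^n)$. So $\|S_{\mathfrak M}/m\|_2\lesssim Z^3\lambda^{-n/2}$. By (5.2) and Chebyshev's inequality, the measure in (5.1) is $O(L^{16}\lambda^{6\eta-n})$. Since $\eta$ is arbitrarily small, (5.1) follows.

*The model.* Take $\eta=1/10$ and $|z|\le Z/\lambda$. Put
$$\mathcal G(a,q)=\frac1q\sum_{h\bmod q}e(ah^2/q),\qquad v(b,y)=\int_{-1}^1e(bt^2+yt)\,dt.$$
The Gauss sum bound gives $|\mathcal G(a,q)|\lesssim q^{-1/2}$. Van der Corput's lemma gives $|v(b,y)|\lesssim(1+|b|)^{-1/2}$, uniformly in $y$.

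For $|\beta|\le Z\lambda^{-2}$, the function $h\mapsto e(\beta h^2+z_jh)$ has variation $O(Z)$ on $[-\lambda,\lambda]$. Comparing its sum over each residue class mod $q$ with an integral gives
$$F(a/q+\beta,z_j)=\lambda\,\mathcal G(a,q)\,v(\lambda^2\beta,\lambda z_j)+O(Z^2).$$
Consequently
$$S_{\mathfrak M}(z)=\lambda^{n-2}\,\mathfrak S\int_{|b|\le Z}\prod_jv(b,\lambda z_j)\,e(-b)\,db+O(Z^5\lambda^{n-3}).$$
Here $\mathfrak S=\sum_{a,q}\mathcal G(a,q)^ne(-a\lambda^2/q)$ is independent of $z$, and it is $O(1)$ because $n\ge5$. Extending the integral to $\mathbb R$ changes it by $O(Z^{1-n/2})$.

In polar coordinates, $\prod_jv(b,y_j)=\int e(bs)\phi_y(s)\,ds$, where $\phi_y(s)=0$ for $s\le0$ and
$$\phi_y(s)=\tfrac12|\mathbb S^{n-1}|\,s^{n/2-1}\int\mathbf 1_{[-1,1]^n}(\sqrt s\,\omega)\,e(\sqrt s\,y\cdot\omega)\,d\sigma(\omega)\qquad(s>0).$$
This function is continuous and compactly supported. By Fourier inversion, the extended integral equals $\phi_{\lambda z}(1)=\frac12|\mathbb S^{n-1}|\hat\sigma(2\pi\lambda z)$. With (5.2), this gives
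$$S(z)=c_\lambda\hat\sigma(2\pi\lambda z)+O(\lambda^{n-2-1/30}),$$
where $c_\lambda$ does not depend on $z$. Setting $z=0$ shows that $c_\lambda=m(1+O(\lambda^{-1/30}))$. Dividing by $m$ gives (4.1). ∎

**Proof of Theorem 3(b).** Condition (P) holds on the tori because $m\asymp\lambda^{n-2}$, and on the rank one spaces by part (d). Necessity is therefore part (a). In both cases $\sigma$ is a model and $\kappa_\sigma(R)\asymp R^{1-n}$. So (4.4) holds with $d=n-1$, and Theorem 2 gives sufficiency. ∎

## 6. The critical scale

Assume the hypotheses of Theorem 4. Write $r=r_k$, $R=\lambda r$, $N=R^{n-1}\sim\gamma L$, $p_j=p_j(r)$ and $w_j=Np_j$.

**Lemma 10.** We have $w_1\to\tau$. Moreover, for every continuous function $\psi$ on $[0,\infty)$,
$$\sum_jp_j\psi(w_j)\to\int w\,\psi(w)\,d\varpi.$$

*Proof.* We have $T_R^\sigma=\mathcal E\mathcal E^*$, where $\mathcal EY(a)=\int e^{ia\cdot\xi}Y(\xi)\,d\sigma(\xi)$. Let $Y$ be a spherical harmonic of degree $l$ on $\mathbb S^{n-1}$, and put $v=l+n/2-1$. The Funk–Hecke formula gives
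$$\mathcal EY(\rho\omega)=i^l2^{n/2-1}\Gamma(n/2)\rho^{1-n/2}J_v(\rho)Y(\omega).$$
So the nonzero eigenvalues of $NT_R^\sigma$ are the numbers $\tau b_l$, with multiplicities $(2+o(1))l^{n-2}/(n-2)!$ as $l\to\infty$, where
$$b_l=\frac\pi R\int_0^RJ_v(\rho)^2\rho\,d\rho=\frac\pi{2R}\Big(R^2J_v'(R)^2+(R^2-v^2)J_v(R)^2\Big).$$

We claim that, as $R\to\infty$,
$$b_l=\big(1-l^2/R^2\big)_+^{1/2}+o(1)\quad\text{uniformly in }l\ge0. \tag{6.1}$$
First let $v/R$ stay in a compact subset of $(0,1)$, and put $U=\sqrt{R^2-v^2}$. Debye's asymptotics [D, §10.19(ii)] state that, uniformly and with a common phase $\vartheta$,
$$J_v(R)=\sqrt{\tfrac2{\pi U}}\,(\cos\vartheta+o(1)),\qquad RJ_v'(R)=-\sqrt{\tfrac{2U}\pi}\,(\sin\vartheta+o(1)).$$
This proves (6.1) in that range.

Next, the fixed-order asymptotics give $b_0,b_1\to1$. The Bessel recurrences give
$$b_l-b_{l+2}=2\pi(v+1)R^{-1}J_{v+1}(R)^2\ge0.$$
This monotonicity, together with $b_l\ge0$, extends (6.1) to all $l$.

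Now suppose that $\psi$ vanishes near $0$. By (6.1) and convergence of Riemann sums, both assertions hold with $p_j^\sigma(R)$ in place of $p_j$. By (4.3), $w_j-Np_j^\sigma(R)\to0$ uniformly in $j$. Only $O(N)$ indices contribute to either sum, so the assertions transfer to $p_j$. Finally, $\sum p_j=1=\int w\,d\varpi$ and $w>0$ almost everywhere. So no mass accumulates at $0$, and the restriction on $\psi$ can be removed. ∎

Since $NL^{-2}\to0$, Lemma 10 implies
$$\sum_{p_j<L^{-2}}p_j\to0. \tag{6.2}$$
In particular, Lemma 10 remains true when these terms are deleted.

**Lemma 11.** Let $X=\sum p_jY_j$, summed either over all $j$ or over those with $p_j\ge L^{-2}$. Then $\mathbb P(X>t)=\lambda^{-\gamma I(t)+o(1)}$ for $t>1$, and $\mathbb P(X<t)=\lambda^{-\gamma I(t)+o(1)}$ for $0<t<1$.

*Proof.* For $s<1/\tau$, Lemma 10 gives
$$N^{-1}\log\mathbb Ee^{sNX}=-N^{-1}\sum\log(1-sw_j)\to\Lambda(s).$$
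Chernoff's inequality gives both upper bounds.

Under the law tilted by $e^{sNX}$, the variable $X$ has mean $\sum p_j/(1-sw_j)\to\Lambda'(s)$ and variance $O(p_1)\to0$. Undoing the tilt on an arbitrarily short interval about $\Lambda'(s)$ gives, for every $\varepsilon>0$,
$$\liminf N^{-1}\log\mathbb P(|X-\Lambda'(s)|<\varepsilon)\ge\Lambda(s)-s\Lambda'(s)=-I(\Lambda'(s)). \tag{6.3}$$
The range of $\Lambda'$ is an interval $(0,t_*)$ with $1<t_*\le\infty$. By continuity of $I$, this proves the lower bounds for $t<t_*$.

If $t\ge t_*$, we let the largest term carry the excess, as is usual for Gaussian quadratic forms [BGR]. Put $t'=\Lambda'(s)$. The bound (6.3) also holds for $X-p_1Y_1$. The independent event $p_1Y_1>t-t'+\varepsilon$ has probability $e^{-N(t-t'+\varepsilon)/w_1}$. Hence
$$\limsup\big(-N^{-1}\log\mathbb P(X>t)\big)\le st'-\Lambda(s)+\frac{t-t'+\varepsilon}\tau\le I(t)+\Big(\frac1\tau-s\Big)t+\frac\varepsilon\tau.$$
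Let $s\uparrow1/\tau$ and $\varepsilon\downarrow0$. ∎

**Proof of Theorem 4.** Fix $t>1$ and $\varepsilon>0$, and put $h=\gamma I(t)$. We write out the argument for maxima. For minima, take $0<t<1$, reverse the inequalities that compare masses with levels near $t$, and change the sign of $\varepsilon$ in those levels. Write $Q_x=Q_{x,r}$ and $A_x=A_{x,r}$.

*Step 1: upper bounds.* Outside a negligible event, $\|f\|_\infty\le2L$ and $\|f\|_2=1+o(1)$. A net of mesh $r/L^3$ has $\lambda^{n+o(1)}$ points. By (2.3), its points approximate all the values $Q_x(f)$ within $O(1/L)$. Lemma 11 and union bounds give
$$\mathbb P\big(\max_xQ_x(f)>t+\varepsilon\big)\le\lambda^{n-h+o(1)},\qquad\mathbb P\big(Q_k^+(r)>t+2\varepsilon\big)\le m\lambda^{n-h+o(1)}. \tag{6.4}$$

*Step 2: most pairs of balls are nearly independent.* Let $\Pi_x$ be the spectral projection of $A_x$ onto the eigenvalues $\ge L^{-2}$. Then $\Pi_x\le L^2A_x$, so the rank of $\Pi_x$ is at most $L^2$.

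Call a pair $(x,y)$ *good* if $\operatorname{tr}(A_xA_y)\le L^{-14}$. This trace is the average of $K^2$ over $B(x,r)\times B(y,r)$, and $|K|\le1$. So for a bad pair, $|K|>L^{-8}$ on a fraction at least $L^{-15}$ of this product. The mean of that fraction over all pairs $(x,y)$ is the measure in (5.1). Hence the bad pairs have measure at most $\lambda^{-n+o(1)}$.

For a good pair,
$$\|\Pi_x\Pi_y\|^2\le\operatorname{tr}(\Pi_x\Pi_y)\le L^4\operatorname{tr}(A_xA_y)\le L^{-10}.$$
Write the complex Gaussian vector $(\Pi_x\zeta,\Pi_y\zeta)$ in orthonormal coordinates on the two ranges. Its covariance is within $L^{-5}$ of the identity in operator norm. So its density at $z$ is at most
$$(1-L^{-5})^{-2L^2}e^{L^{-5}|z|^2}$$
times the standard Gaussian density. This factor is $1+o(1)$ when $|z|^2\le2L^3$.

*Step 3: the second moment.* Put $Q_x^\flat=\langle A_x\Pi_x\zeta,\Pi_x\zeta\rangle$, and define the events
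$$\mathcal A_x'=\{Q_x^\flat>t,\ |\Pi_x\zeta|^2\le L^3\},\qquad\mathcal A_x=\mathcal A_x'\cap\{|Q_x(f)-Q_x^\flat|\le\varepsilon\}.$$
The event $|\Pi_x\zeta|^2>L^3$ has probability at most $2^{L^2}e^{-L^3/2}$, so it is negligible. The remainder $Q_x(f)-Q_x^\flat$ is nonnegative and independent of $\Pi_x\zeta$. Its mean is $o(1)$ by (6.2). By Lemma 11, the probability $p=\mathbb P(\mathcal A_x)$, which does not depend on $x$, therefore satisfies
$$p=(1-o(1))\,\mathbb P(\mathcal A_x')=\lambda^{-h+o(1)}.$$

For good pairs, Step 2 gives
$$\mathbb P(\mathcal A_x\cap\mathcal A_y)\le\mathbb P(\mathcal A_x'\cap\mathcal A_y')\le(1+o(1))p^2.$$
For bad pairs we use the bound $p$. So $V=\int\mathbf 1_{\mathcal A_x}\,d\mu(x)$ has $\mathbb EV=p$ and $\mathbb EV^2\le(1+o(1))p^2+p\lambda^{-n+o(1)}$. By Cauchy–Schwarz,
$$q:=\mathbb P\big(\max_xQ_x(f)>t-\varepsilon\big)\ge\mathbb P(V>0)\ge\frac1{1+o(1)+\lambda^{h-n+o(1)}}. \tag{6.5}$$
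By Lemma 5, for all fixed $\eta\in(0,1)$ and $A>0$,
$$\mathbb P\big(Q_k^+(r)>t-2\varepsilon\big)\ge1-\exp\big(-\lfloor m^{1-\eta}\rfloor q\big)-O(\lambda^{-A}). \tag{6.6}$$

*Step 4: conclusion.* The first bound in (6.4) tends to $0$ if $h>n$, and $q\to1$ if $h<n$. This proves part 3.

We have $m\asymp\lambda^\delta$, with $\delta=n-1$ on $\mathbb S^n$ and $\delta=n-2$ on $\mathbb T^n$. The second bound in (6.4) tends to $0$ if $h>n+\delta$. The right side of (6.6) tends to $1$ if $h<n+\delta$ and $\eta$ is small. This proves part 2.

If $h>2n$, the second bound in (6.4) is summable in $k$ by (1.3). So almost surely $\limsup_k Q_k^+(r_k)\le t+2\varepsilon$.

If $h<2n$ and $\eta$ is small, then (6.5) gives $\lfloor m^{1-\eta}\rfloor q\ge m\lambda^{-n}$ for large $k$. By (1.3), the probabilities in (6.6) then have a divergent sum. These events are independent for different $k$. The second Borel–Cantelli lemma gives $\limsup_k Q_k^+(r_k)\ge t-2\varepsilon$ almost surely.

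Letting $\varepsilon\to0$, and letting $t\to t_+(2n)$ from each side along a sequence, proves part 1. ∎
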